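\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Gradings and monotone Lagrangians]{Gradings and monotone Lagrangians in cotangent bundles of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the theorem of Abouzaid and Diogo that the zero section, with bounding cochains, and the Lagrangians $(S^1\times S^{n-1})_\tau$, with local systems, split-generate the compact monotone Fukaya category of $T^*S^n$. Their counts of holomorphic triangles are replaced by two arguments about degrees. The proof applies to any family of Floer-theoretically non-trivial monotone Lagrangians that avoids the zero section and realizes every positive monotonicity constant. In particular, it covers the tori $T^3_\tau\subset T^*S^3$ at the same time.

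\tableofcontents

\section{Introduction}

Let $n\geq 2$. Floer theory cannot tell a closed exact spin Lagrangian of vanishing Maslov class in $T^*S^n$ from the zero section \cite{FSS}. There is more variety among \emph{monotone} Lagrangians, for which the area of every disk is $\tau$ times its Maslov index, for some constant $\tau\geq 0$. Polterovich's torus in $T^*S^2$, for instance, misses the zero section and is non-displaceable \cite{AF}. It belongs to a family $(S^1\times S^{n-1})_\tau\subset T^*S^n$ indexed by $\tau>0$, and $T^*S^3$ also contains a family of monotone tori $T^3_\tau$ \cite{CPU}. Abouzaid and Diogo showed that these examples and the zero section detect all others. Throughout, coefficients are in the Novikov field $\K$ over $\C$, and local systems are unitary of rank 1.

\begin{theorem}[{\cite[Theorem 1.2]{AD}}]\label{T:nondispl}
Suppose that a closed orientable spin monotone Lagrangian $L\subset T^*S^n$, with a local system, has $HF^*(L,L)\neq 0$. Then $HF^*(L,G)\neq 0$, where $G$ is either the zero section with some bounding cochain, or some $(S^1\times S^{n-1})_\tau$ with some local system. Hence no Hamiltonian isotopy displaces $L$ from $G$. For $n=3$, the same holds with $T^3_\tau$ in place of $(S^1\times S^2)_\tau$.
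\end{theorem}

This is a consequence of a statement about the category $\F$ of closed monotone Lagrangians, which we recall in Section \ref{S:categories}. The wrapped Floer cohomology of a cotangent fiber $F$ is the algebra $A=\K[u]$, with $|u|=1-n$. Write $\mmod_{pr}(A)$ for the category of finite dimensional $\Z/2$-graded right $A$-modules, with morphisms $\Ext^*_A$.

\begin{theorem}[{\cite[Theorem 1.4]{AD}}]\label{T:generate}
The Yoneda functor $Y=HW^*(F,-)$ induces an equivalence from the split-closed derived category of $\F$ to $\mmod_{pr}(A)$. The zero section with bounding cochains and the $(S^1\times S^{n-1})_\tau$ with local systems split-generate $\F$. For $n=3$, the same holds with $T^3_\tau$ in place of $(S^1\times S^2)_\tau$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:nondispl}]
By Section \ref{SS:objects}, $L$ is an object of $\F$. The class of objects $G$ with $HF^*(L,G)=0$ is closed under shifts, cones and summands, and does not contain $L$. So it omits one of the split-generators.
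\end{proof}

We will prove Theorem \ref{T:generate} in the following more general form.

\begin{theorem}\label{T:general}
For each $\tau>0$, let $L_\tau\subset T^*S^n$ be a closed connected oriented spin Lagrangian such that
\begin{enumerate}[\rm(i)]
\item $L_\tau$ is monotone with constant $\tau$;
\item $L_\tau$ is disjoint from the zero section;
\item $HF^*(L_\tau,L_\tau)\neq 0$ for some local system with holonomy in $\C^*$.
\end{enumerate}
Then Theorem \ref{T:generate} holds with $L_\tau$ in place of $(S^1\times S^{n-1})_\tau$.
\end{theorem}

As in \cite{AD}, we start from the fact that $F$ split-generates, which turns Lagrangians into $\K[u]$-modules. Abouzaid and Diogo then compute the module of each proposed generator by counting holomorphic triangles. Much less is needed: it is enough that \emph{every $\lambda\in\K$ is an eigenvalue of $u$ on some generator}. This follows from two observations.

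\begin{itemize}
\item The zero section is the cone of $u$. For degree reasons, a bounding cochain with parameter $\alpha$ turns it into the cone of $u-\kappa\alpha$ or of $u^2-\kappa\alpha$, for a constant $\kappa\in\C^*$. This gives all $\lambda$ of non-negative valuation.
\item Twist the local system on $L_\tau$ by $\zeta^m$, where $m$ is the Maslov class. By monotonicity, $u$ acts as $(\zeta T^\tau)^{1-n}$ times a fixed complex matrix, which is invertible because $L_\tau$ misses the cone of $u$. This gives all $\lambda$ of valuation $(1-n)\tau$.
\end{itemize}

Neither the constant nor the matrix has to be computed. We also have no need for Morse--Bott products, for the conormal bundle of the unknot (used in \cite{AD} to treat $T^3_\tau$), or for Hochschild cohomology and normal forms of modules.

\begin{remark}[Relation to earlier work]
The passage to $\K[u]$-modules and the choice of generators are due to \cite{AD}. We share with that paper its foundations, namely the construction of the category and the theorems of Abouzaid and Ritter--Smith stated in Section \ref{SS:Yoneda}, but we use none of its lemmas. The description of the zero section as a cone is well known, compare \cite{Ab12}. So is the principle that twisting by the Maslov class implements the grading. Piccirilli \cite[Theorem 4.3]{Pi} applies it, with roots of unity, to generation in closed manifolds. Proposition \ref{P:eigen} is an elementary graded instance of the classification of thick subcategories by supports \cite{Ne}. For other uses of symmetries of disk potentials, see \cite{ASW}. An analogue of Theorem \ref{T:generate} for the quadric threefold is proved in \cite{BP}.
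\end{remark}

Section \ref{S:Lagrangians} verifies (i)--(iii) for the two families, so that Theorem \ref{T:general} implies Theorem \ref{T:generate}. Section \ref{S:categories} sets up the categories. Section \ref{S:Floer} establishes the two observations and proves Theorem \ref{T:general}. The algebra we need is in Section \ref{S:modules}, which is independent of the rest.

\section{Monotone Lagrangians in $T^*S^n$}\label{S:Lagrangians}

Since $T^*S^n$ is simply connected and $c_1=0$, a Lagrangian $L$ has a Maslov class $m\in H^1(L;\Z)$. It is monotone with constant $\tau$ exactly when $[\eta|_L]=\tau m$, where $\eta$ is a primitive of the symplectic form. In the affine models below we take $\eta=\frac12\sum r_j^2\,d\theta_j$, in polar coordinates. We compute $m$ as twice the winding class of a holomorphic volume form along $L$.

For $s>0$ and $t\in\R/2\pi\Z$, put
$$
z(t)=\cos(t-is),\qquad g(t)=\sin(t-is).
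$$
Both run once counterclockwise around the ellipse with foci $\pm1$ and semi-axes $\cosh s$, $\sinh s$. Our Lagrangians lie over these ellipses. Other curves around $[-1,1]$ are allowed in \cite{AD}, but for a given $\tau$ the choice does not affect the Hamiltonian isotopy class, by the argument of \cite[Corollary 2.5]{LM}.

\subsection{The Lagrangians $S^1\times S^{n-1}$}

Identify $T^*S^n$ in the standard way with the quadric $\{z^2+w_1^2+\dots+w_n^2=1\}$. The zero section is the real locus, which lies over $z\in[-1,1]$, and $F=\{z\geq1,\ w\in i\R^n\}$ is a cotangent fiber. Consider
$$
\{(z(t),\,g(t)\nu)\ :\ t\in\R/2\pi\Z,\ \nu\in S^{n-1}\subset\R^n\}.
$$
Here $\eta$ restricts to the closed form $\cosh s\sinh s\,dt$. The volume form $dw_1\wedge\dots\wedge dw_n/z$ restricts to $g^{n-1}dt\wedge \mathrm{vol}_{S^{n-1}}$, so $m=2(n-1)[dt/2\pi]$. We get a monotone Lagrangian with $\tau=\pi\cosh s\sinh s/(n-1)$. This is $(S^1\times S^{n-1})_\tau$. It meets $F$ cleanly in the sphere $\{t=0\}$.

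\subsection{The tori in $T^*S^3$}

A second model for $T^*S^3$ is
$$
\{v_1w_1=z+1,\ v_2w_2=z-1\}\subset\C^5,
$$
with zero section $\{z\in[-1,1],\ |v_j|=|w_j|\}$. The torus $\{z=z(t),\ |v_j|=|w_j|\}$ has coordinates $t$ and $\theta_j=\arg v_j$. On it,
$$
\eta=\tfrac12|z|^2d\arg z+\tfrac12\sum_\pm|z\pm1|\,d\arg(z\pm1)=\left(\tfrac12\cosh s+1\right)\sinh s\,dt .
$$
The volume form $dz\wedge d\log v_1\wedge d\log v_2$ restricts to $g\,dt\wedge d\theta_1\wedge d\theta_2$, so $m=2[dt/2\pi]$. We get a monotone Lagrangian with $\tau=\pi(\frac12\cosh s+1)\sinh s$. This is $T^3_\tau$.

In both families each $\tau>0$ occurs once, and (i) and (ii) hold.

\subsection{Non-vanishing of Floer cohomology}

The disk potential $W_L$ is the signed count of Maslov index 2 disks through a point of $L$, weighted by holonomy. It is a function of the local system. We recall three standard facts.
\begin{itemize}
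\item The Floer differential on $CF^*(F,L)$ squares to $\pm T^{2\tau}W_L$ \cite{Oh}.
\item A monotone torus has non-zero Floer cohomology at each critical point of $W_L$ \cite[Proposition 3.3.1]{BC}.
\item If a torus $L$ carries the translation-invariant spin structure, then $W_L$ is invariant under the symplectomorphisms that preserve $L$.
\end{itemize}

\begin{lemma}\label{L:nonzero}
Both families satisfy {\rm(iii)}.
\end{lemma}

\begin{proof}
Let $L=(S^1\times S^{n-1})_\tau$. Perturb $F$ using a small perfect Morse function on $F\cap L\cong S^{n-1}$. Then $CF^*(F,L)$ is graded modulo $2n-2$ and has two generators $y_0,y_1$, with $|y_1|-|y_0|=n-1$. If $n\geq3$, the differential vanishes for degree reasons. So $HF^*(F,L)\neq0$, and hence $HF^*(L,L)\neq0$.

The remaining Lagrangians are tori. Write $x_1,x_2,\dots$ for the holonomies along the coordinate circles, starting with the $t$-circle. The formulas for $m$ show that $W_L=x_1P$, where $P$ is a Laurent polynomial in the other variables.

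Let $n=2$. By monotonicity, all rigid strips contributing $y_1$ to $\mu^1(y_0)$ have the same small area. They therefore stay near the circle $F\cap L$, and correspond to the two gradient lines on it \cite{Po}. So $\mu^1(y_0)$ is a multiple of $(1\pm x_2)y_1$, and $P$ vanishes at some $\epsilon\in\{\pm1\}$. The symmetry $w_2\mapsto-w_2$ gives $P(x_2)=P(1/x_2)$, whence $P'(\epsilon)=0$. Thus $(1,\epsilon)$ is a critical point of $W_L$.

On $T^3_\tau$, exchanging $v_1$ and $w_1$ replaces $\theta_1$ by $\arg(z+1)-\theta_1$. This gives $P(x_2,x_3)=x_2P(1/x_2,x_3)$, so $P(-1,x_3)=0$. In the same way $P(x_2,-1)=0$. Thus $(1,-1,-1)$ is a critical point of $W_L$.
\end{proof}

For the tori, one could instead quote the potentials computed in \cite{LM} and \cite{CPU}.

\section{Wrapped Fukaya categories}\label{S:categories}

\subsection{Coefficients and objects}\label{SS:objects}

The field $\K$ consists of the series $\sum a_iT^{r_i}$ with $a_i\in\C$ and real exponents $r_i\to\infty$. It is algebraically closed. The valuation $\val$ is the least exponent that occurs, with $\val 0=\infty$, and \emph{unitary} means of valuation zero.

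We work in the $\Z/2$-graded monotone wrapped category $\W$ over $\K$, constructed as in \cite{RS}, with the objects specified in \cite[Section 3]{AD}. Morphism complexes are generated by Hamiltonian chords. Each rigid curve is counted with a sign, its boundary holonomy, and the factor $T^E$, where $E$ is its topological energy. The objects are:
\begin{itemize}
\item the fiber $F$;
\item closed oriented spin monotone Lagrangians $L$, with a local system at which $W_L=0$;
\item the zero section $S$ with bounding cochains, as follows.
\end{itemize}
Let $\pt$ be a degree $n$ cocycle representing the point class of $S$. For $\alpha,\beta\in\K$ of non-negative valuation, set
$$
V=\K,\ \ B=\alpha\quad(n\text{ odd}),\qquad
V=\K\oplus\K[1],\ \ B=\begin{pmatrix}0&\beta\\ \alpha&0\end{pmatrix}\quad(n\text{ even}).
$$
The object $S_B$ is $V\otimes S$ with the bounding cochain $B\otimes\pt$, which is inserted into the operations in all possible ways. We write $\F\subset\W$ for the full subcategory of all objects other than $F$.

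The condition $W_L=0$ holds whenever $HF^*(L,L)\neq0$. Indeed, up to a power of $T$, the closed-open map sends $c_1(T^*S^n)=0$ to $W_L$ times the unit \cite[equation (9.1)]{RS}.

\subsection{The exact subcategory}\label{SS:exact}

The Lagrangians $F$ and $S$ are exact and can be graded. They form a $\Z$-graded wrapped category $\E$ over $\C$. By Stokes' theorem, the energy of a curve with boundary on them is the action of its output minus the actions of its inputs. Multiplying each chord by $T^{\text{action}}$ therefore identifies $\E\otimes\K$ with a full subcategory of $\W$.

We wrap by a convex function of the norm of a covector. The chords from $F$ to $F$ are then geodesic loops, with degree equal to minus the Morse index. The only chord between $F$ and $S$ is their intersection point, and the endomorphisms of $S$ are given by Morse cochains. So, for suitable gradings,
\begin{equation}\label{E:bounds}
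\hom^k_\E(F,S)=0\ \text{ for }k>0,\qquad \hom^k_\E(-,-)=0\ \text{ for }k>n,
\end{equation}
and $H^*\hom_\E(F,S)=\C$ lies in degree $0$.

\subsection{The Yoneda functor}\label{SS:Yoneda}

We use two published results.

\begin{enumerate}[(a)]
\item (Abouzaid \cite{Ab12}, and \cite[Theorem 1.1 and its proof]{Ab11}.) There is an algebra isomorphism $HW^*(F,F;\C)\cong H_{-*}(\Omega S^n;\C)=\C[u]$. The open-closed map from the Hochschild homology of $CW^*(F,F)$ hits the unit of $SH^*(T^*S^n)$, and $F$ generates the exact wrapped category.
\item (Ritter--Smith \cite[Theorem 1.1]{RS}, extending the exact case \cite{Ab10}.) In a convex monotone symplectic manifold, consider the wrapped category of Lagrangians with potential $w$. A full subcategory split-generates it if its open-closed map hits an invertible element of the generalized $w$-eigenspace of $c_1$ in $SH^*$.
\end{enumerate}

\begin{proposition}\label{P:Yoneda}
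The fiber $F$ split-generates $\W$. The functor $Y$ induces a fully faithful exact functor from the split-closed derived category of $\F$ to $\mmod_{pr}(A)$.
\end{proposition}

\begin{proof}
Both $[\omega]$ and $c_1$ vanish, so $T^*S^n$ is monotone for any constant and $SH^*$ is its own $0$-eigenspace. By (a) and (b), each monotone Lagrangian object is split-generated by $F$. The objects $S_B$ are covered by Lemma \ref{L:zero section} below, whose proof uses only (a).

The Yoneda functor of a split-generator, with values in modules over its endomorphism $A_\infty$-algebra, is cohomologically fully faithful. It sends closed Lagrangians to modules with finite dimensional cohomology. By Lemma \ref{L:formal}, the derived category of these modules is $\mmod_{pr}(A)$.
\end{proof}

\section{Floer cohomology computations}\label{S:Floer}

\subsection{The zero section}

We follow \cite[Section 3]{Se} for twisted complexes. Let
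$$
C=\Cone(u\colon F[n-1]\to F)
$$
be the twisted complex over $\E$ with summands $F[n]$ and $F$, whose differential is a cocycle $u$ from the first to the second. A cocycle $e$ representing the unit of $F$, placed in the same position as $u$, gives a closed endomorphism $\iota$ of $C$ of degree $n$. The idea of the next proof is that $\iota$ corresponds to the point class, so that a bounding cochain is simply added to $u$.

\begin{lemma}\label{L:zero section}
\begin{enumerate}[\rm(1)]
\item The zero section $S$ is quasi-isomorphic to $C$.
\item There is a constant $c\in\C^*$ such that every $S_B$ is quasi-isomorphic to the cone of a morphism $V\otimes F[n-1]\to V\otimes F$ with matrix
\begin{equation}\label{E:matrix}
u\pm c\alpha\quad(n\text{ odd}),\qquad
\begin{pmatrix}\pm u&\pm c\beta\\ \pm c\alpha&\pm u\end{pmatrix}\quad(n\text{ even}).
\end{equation}
The signs do not depend on $\alpha$ or $\beta$.
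\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ represent the generator of $H^0\hom(F,S)$. Its product with $u$ is exact for degree reasons, so $x$ extends to a closed morphism $f\colon C\to S$ of degree $0$. On $HW^*(F,-)$, it induces the isomorphism $\C[u]/(u)\to\C$. Since $F$ generates, $f$ is a quasi-isomorphism.

(2) By (1), $H^n\hom(C,S)$ is one-dimensional and spanned by $\mu^2(\pt,f)$. It is also spanned by $\mu^2(f,\iota)$. Indeed, this is the class of $\pm x$ in the subcomplex $\hom(F[n],S)$, and the quotient $\hom(F,S)$ has no cohomology in degree $n-1$.

For $c\in\C^*$, let $C_B$ be $V\otimes C$ with the bounding cochain $cB\otimes\iota$. Both $u$ and $\iota$ go from $F[n]$ to $F$, so $C_B$ is an ordinary twisted complex, namely the cone of \eqref{E:matrix}. We look for a closed morphism $C_B\to S_B$ of the form
$$
f_B=1\otimes f+B\otimes f',\qquad f'\in\hom^{n-1}(C,S).
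$$
The differential of $f_B$ is a sum of terms $B^k\otimes h_k$, where $h_k\in\hom(C,S)$ has degree $1+k(n-1)$. We have $h_0=0$ because $f$ is closed. By \eqref{E:bounds}, $\hom(C,S)$ vanishes above degree $n$, so $h_k=0$ for $k\geq2$. Finally,
$$
h_1=\pm\mu^2(\pt,f)\pm c\,\mu^2(f,\iota)\pm\mu^1(f').
$$
By the previous paragraph we can choose $c\in\C^*$ and $f'$, independently of $B$, so that $h_1=0$.

It remains to show that $\Cone(f_B)$ is a zero object. Its endomorphism complex is
$$
\End(V)\otimes\hom(\Cone f,\Cone f),
$$
which we grade by the $\Z$-degree of the second factor. This degree is bounded above, by \eqref{E:bounds}. The differential is $D=D_0+D'$. The undeformed part $D_0$ has degree $1$ and is acyclic by (1). The part $D'$ involves at least one insertion of $\pt$, $\iota$ or $f'$, and so raises degree by at least $n\geq 2$. The lowest-degree component of a $D$-cocycle is therefore $D_0$-closed, hence equal to $D_0h$ for some homogeneous $h$. Subtracting $Dh$ raises the lowest degree, and after finitely many such steps nothing is left. Thus $D$ is acyclic.
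\end{proof}

\subsection{Monotone Lagrangians}

Let $L$ be a closed connected oriented spin monotone Lagrangian with constant $\tau$, and let $\rho\colon H_1(L)\to\C^*$ satisfy $W_L(\rho)=0$. For unitary $\zeta\in\K$, let $L^\zeta$ denote $L$ with holonomy $\gamma\mapsto\rho(\gamma)\zeta^{m(\gamma)}$. Its potential is $\zeta^2W_L(\rho)=0$, so it is an object of $\F$.

\begin{lemma}\label{L:scaling}
There are a finite dimensional complex vector space $H$ and an endomorphism $U$ of $H$, both independent of $\zeta$, such that $HW^*(F,L^\zeta)\cong H\otimes_\C\K$ and $u$ acts as $(\zeta T^\tau)^{1-n}\,U$.
\end{lemma}

\begin{proof}
For each generator $x$ of $CW^*(F,L)$, choose a path in $L$ from a base point to the endpoint of $x$. Along this path, transport the fiber of the local system, a lift of the phase, and a primitive of $\eta|_L$. The last two define a degree $|x|\in\Z$ and an action $a(x)\in\R$.

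Consider a rigid curve contributing $y$ to $\mu^1(x)$ or to $\mu^2(x,u)$. Put $\delta=1$ in the first case and $\delta=1-n$ in the second. The boundary arc on $L$ closes up, using the chosen paths, to a loop $\gamma$. The index formula and Stokes' theorem are those of the exact graded case, corrected by the periods of $m$ and $\eta$ along $\gamma$:
$$
m(\gamma)=|x|-|y|+\delta,\qquad E=a(y)-a(x)+\tau\,m(\gamma).
$$
We have omitted the action of the input $u$, which is cancelled by the rescaling in Section \ref{SS:exact}.\footnote{In the telescope model of \cite{RS}, the degree $|x|$ includes that of the formal variable. The identity and continuation terms of $\mu^1$ then satisfy the same two formulas.}

Put $q=\zeta T^\tau$. The weight of the curve is
$$
\pm\rho(\gamma)\,\zeta^{m(\gamma)}\,T^E=\pm\rho(\gamma)\;q^{\delta}\;\frac{q^{-|y|}T^{a(y)}}{q^{-|x|}T^{a(x)}}.
$$
Since $x$ and $y$ determine $E$, only finitely many curves contribute to each matrix entry. In the basis $q^{-|x|}T^{a(x)}x$, we conclude that
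$$
\mu^1=q\,\partial,\qquad \mu^2(\,\cdot\,,u)=q^{1-n}\,\widetilde U,
$$
where the entries of $\partial$ and $\widetilde U$ are the complex numbers $\sum\pm\rho(\gamma)$. They do not depend on $\zeta$. Take $H$ to be the cohomology of $\partial$, and $U$ the map induced by $\widetilde U$ (with the usual sign relating $\mu^2$ to composition). The space $H$ is finite dimensional because $L$ is closed.
\end{proof}

\subsection{Split-generation}

\begin{proof}[Proof of Theorem \ref{T:general}]
We claim that every $\lambda\in\K$ is an eigenvalue of $u$ on $Y(G)$, for one of the proposed generators $G$.

Suppose that $\val\lambda\geq0$. For $\lambda=0$ we can take $G=S$. In general we use $S_B$, with $\beta=1$ if $n$ is even. The matrix \eqref{E:matrix} is injective over $A$, so $Y(S_B)$ is its cokernel. Up to shift, this is $A/(u^d-\kappa\alpha)$, where $d=1$ for $n$ odd, $d=2$ for $n$ even, and $\kappa=\pm c^d\in\C^*$. Take $\alpha=\lambda^d/\kappa$, which has non-negative valuation.

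Suppose that $\val\lambda<0$, and define $\tau>0$ by $\val\lambda=(1-n)\tau$. Apply Lemma \ref{L:scaling} to $L_\tau$, with the local system $\rho$ given by (iii). This object is non-zero and $F$ split-generates, so $H\neq0$. By (ii) we have $HF^*(S,L_\tau)=0$. Since $S\cong\Cone(u)$, this says that $u$ acts invertibly on $HW^*(F,L_\tau)$. Hence $U$ has an eigenvalue $\lambda_0\in\C^*$. Choose $\zeta\in\K$ with
$$
(\zeta T^\tau)^{1-n}\lambda_0=\lambda .
$$
Comparing valuations shows that $\zeta$ is unitary, and $G=L_\tau^\zeta$ proves the claim.

By the claim and Proposition \ref{P:eigen} below, the modules $Y(G)$ split-generate $\mmod_{pr}(A)$. The fully faithful functor of Proposition \ref{P:Yoneda} is therefore essentially surjective, already on the subcategory split-generated by the objects $G$. So it is an equivalence, and that subcategory is everything.
\end{proof}

\section{Formality and generation of modules}\label{S:modules}

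In this section everything is $\Z/2$-graded, and $A=\K[u]$ with $u$ of the parity of $n-1$.

\begin{lemma}\label{L:formal}
\begin{enumerate}[\rm(1)]
\item An $A_\infty$-algebra with cohomology algebra $A$ is quasi-isomorphic to $A$.
\item A dg-module $N$ over $A$ with finite dimensional cohomology $M$ is quasi-isomorphic to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace the $A_\infty$-algebra by a quasi-isomorphic unital dg-algebra, and choose in it a cocycle representing $u$. As $A$ is the free associative algebra on $u$, this defines a map of dg-algebras from $A$. It is the identity on cohomology.

(2) Choose a finitely generated free module $P_0$ and a map from $P_0$ to the cocycles of $N$ that surjects onto $M$. Every homogeneous ideal of $A$ has a homogeneous generator, so the kernel $P_1$ of $P_0\to M$ is free. It maps to coboundaries, and choosing primitives for a basis extends our map to $\Cone(P_1\to P_0)\to N$. This is a quasi-isomorphism, and so is $\Cone(P_1\to P_0)\to M$.
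\end{proof}

Thus $\mmod_{pr}(A)$ is the derived category of dg-modules, or equivalently $A_\infty$-modules, with finite dimensional cohomology. In particular, it is triangulated and split-closed.

For $\lambda\in\K$, let $p_\lambda=u-\lambda$ if $n$ is odd or $\lambda=0$, and let $p_\lambda=u^2-\lambda^2$ otherwise. This polynomial is homogeneous, and every non-zero homogeneous element of $Q_\lambda=A/(p_\lambda)$ is invertible. So a graded module killed by $p_\lambda$ is a direct sum of shifts of $Q_\lambda$.

\begin{proposition}\label{P:eigen}
A collection of objects split-generates $\mmod_{pr}(A)$ if every $\lambda\in\K$ is an eigenvalue of $u$ on one of them.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ is an eigenvalue of $u$ on $M$. Multiplication by $p_\lambda$ is a homogeneous module endomorphism of $M$ with non-zero kernel. By Lemma \ref{L:formal}, its cone is the direct sum of shifts of its kernel and cokernel. Both are killed by $p_\lambda$, so a shift of $Q_\lambda$ is a summand of the cone. Hence the collection split-generates every $Q_\lambda$.

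Now let $M\neq0$ be any object. Since $\K$ is algebraically closed, $u$ has an eigenvalue $\lambda$ on $M$. The submodule $\ker p_\lambda$ is a non-zero sum of shifts of $Q_\lambda$, and the quotient has smaller dimension. By induction, $M$ is generated by the modules $Q_\lambda$.
\end{proof}

\end{document}
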